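\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{The number of states in the factorization\\ of Yang-Mills scattering forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The residues of the Yang-Mills scattering form on $\bar{\mathcal M}_{0,n}$ factorize once the gluon is supplemented by auxiliary states. We bound the number of states from both sides. In $D\ge4$ dimensions, factorization through $n$ points requires at least $(n-3)/4$ states. Hence no cubic Feynman rules with finitely many fields, local or of light-cone type, manifest color-kinematics duality for all tree amplitudes. Conversely, we construct local, Lorentz invariant scattering forms that factorize off shell on at most $2Dn\exp(\pi\sqrt{2Dn/3})$ states.
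\end{abstract}

\section{Introduction}

The boundary of the moduli space $\bar{\mathcal M}_{0,n}$ is made of products of smaller moduli spaces, one for each factorization channel of a tree amplitude. The Cachazo-He-Yuan (CHY) formula \cite{CHY} uses this by localizing amplitudes on the solutions of the scattering equations
\begin{align}
\sum_{j\ne i}\frac{p_i\cdot p_j}{z_{ij}}=0,\qquad z_{ij}=z_i-z_j .
\end{align}
It may also be read as an intersection number of differential forms \cite{Mizera1}. De la Cruz, Kniss and Weinzierl \cite{CKW1,CKW2} represented the Yang-Mills half-integrand by a logarithmic form whose residues factorize. Their sum over intermediate states runs over an infinite tower of auxiliary particles, defined order by order by an effective Lagrangian \cite{BDHK,TW}. In this paper we ask how large the tower has to be.

This is also a question about cubic Feynman rules with manifest color-kinematics duality \cite{BCJ}. Finitely many fields suffice in the self-dual, MHV and NMHV sectors \cite{MO,CS,BGJ}. For the full theory there are constructions with infinitely many fields \cite{BG,Borsten1,Borsten2}. The closest work is that of Mansfield \cite{Mansfield}, who gives two closed-form cubic Lagrangians: one for any given multiplicity, and one for the N$^k$MHV sector with finitely many tensor fields of rank at most $k+1$. An infinite tower has been expected to be necessary for the full theory, but we know of no proof, and of no lower bound that grows with $n$.

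\subsection{Results}

A \emph{cubic model with $\nu$ states} consists of a vector space $V$ of dimension $\nu$, a totally antisymmetric three-point vertex, a propagator numerator $g^{ab}(p)=g^{ba}(-p)$, and a gluon wave function $u(\varepsilon,p)\in V$ linear in $\varepsilon$. Their entries are polynomials in the momenta, divided by powers of $\delta(k)$, where $k$ runs over the momenta of the attached lines. Here $\delta$ is a fixed homogeneous polynomial not divisible by $k^2$. Local models have $\delta=1$, and light-cone gauge has $\delta=q\cdot k$. We do not assume Lorentz covariance, power counting, or invertibility of $g$. Non-propagating fields are included through entries $g^{ab}\propto p^2$.

The model assigns a numerator $N(G)$ to every trivalent tree $G$. We call it \emph{valid through $n$ points} if, for any $n'\le n$ on-shell gluons, the numerators satisfy the Jacobi identities and
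\begin{align}
\sum_{G\ \text{planar for}\ \sigma}\frac{N(G)}{\prod_{e}p_e^2}=c_{n'}\,A_{n'}(\sigma,p,\varepsilon).\label{valid}
\end{align}
The product is over internal edges, $A_{n'}$ is the color-ordered Yang-Mills amplitude, and the $c_{n'}$ are arbitrary non-zero constants. The polarization form of the model is
\begin{align}
\Omega^{\text{pol}}=E\,\frac{\mathrm d^nz}{\mathrm d\omega},\qquad
E=\sum_{\kappa\in S^{(i,j)}_{n-2}}C(\kappa,z)\,N_{\text{comb}}(\kappa),\qquad
C(\kappa,z)=\frac1{z_{\kappa_1\kappa_2}\cdots z_{\kappa_n\kappa_1}},\label{E}
\end{align}
where $\kappa_1=i$, $\kappa_n=j$, and $\mathrm d\omega$ is the invariant measure of $\mathrm{PSL}(2,\mathbb C)$. The properties considered in \cite{CKW1,CKW2} are the following.
\begin{enumerate}
\item The form is $\mathrm{PSL}(2,\mathbb C)$ invariant.
\item For on-shell gluons, its twisted intersection numbers with cyclic forms are the amplitudes.
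\item It is regular on $\mathcal M_{0,n}$.
\item Its singularities on the boundary are logarithmic.
\item On each boundary divisor $Y$, with $e_a$ a basis of $V$,
\begin{align}
\mathrm{Res}_Y\,\Omega^{\text{pol}}=\pm\sum_{a,b=1}^{\nu}g^{ab}\,\Omega^{\text{pol}}(\dots,e_a)\wedge\Omega^{\text{pol}}(e_b,\dots).\label{fac}
\end{align}
\end{enumerate}

\begin{theorem}\label{upper}
For every $n$ there is an explicit local, Lorentz covariant model with
\begin{align}
\nu\le 2Dn\,\exp\Big(\pi\sqrt{2Dn/3}\Big)
\end{align}
whose forms have properties 1--5 through $n$ points. Permutation invariance of $E$ and properties 1, 3, 4, 5 hold for arbitrary external states and off-shell momenta.
\end{theorem}

\begin{theorem}\label{lower}
Let $D\ge4$. If a cubic model with $\nu$ states is valid through $n$ points, then
\begin{align}
n\le4\nu+3 .
\end{align}
In particular, no model with finitely many states is valid at all multiplicities.
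\end{theorem}

Theorem \ref{lower} is our main result. It shows that the tower of \cite{CKW1,CKW2} cannot be replaced by a finite one, whatever numerators are chosen. It needs the Jacobi identities only for on-shell external gluons. It applies equally to supersymmetric Yang-Mills theories, which have the same gluon tree amplitudes.

The model of Theorem \ref{upper} fits the general scheme of \cite{Mansfield}: a pre-Lie product that generates the tree expansion of \cite{DT}, followed by a cotangent construction. Mansfield's second algebra is also related to diffeomorphisms of an enlarged spacetime, and we have not determined how it is related to ours. The point of Theorem \ref{upper} is the subexponential count, since closed-form Feynman rules are already given in \cite{Mansfield}.

\section{Known results}

\subsection{Logarithmic forms and color-kinematics duality}\label{known}

We use three facts.
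\begin{enumerate}
\item[(a)] The cyclic form $\Omega^{\text{cyclic}}(\sigma)=C(\sigma,z)\,\mathrm d^nz/\mathrm d\omega$ has properties 1, 3 and 4. Its residue on the divisor where $z_1,\dots,z_{i_0}$ collide is zero unless these labels are cyclically consecutive in $\sigma$. In that case it is $(-1)^{i_0-1}\Omega^{\text{cyclic}}(\sigma')\wedge\Omega^{\text{cyclic}}(\sigma'')$, with the induced orderings \cite{CKW1,CKW2}.
\item[(b)] If the $N(G)$ are antisymmetric and satisfy the Jacobi identities, then $E$ is independent of $i,j$ \cite{DDM,CKW1}. The intersection number of $\Omega^{\text{pol}}$ with $\Omega^{\text{cyclic}}(\sigma)$ is the CHY integral of $CE$. Up to normalization it is the left-hand side of \eqref{valid} \cite{CHY,Mizera1}.
\item[(c)] Conversely, the maximal residues of a logarithmic top form satisfy the Jacobi identities, and they are the numerators of its intersection numbers \cite{Mizera2}.
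\end{enumerate}
Iterating \eqref{fac} expresses each maximal residue through three-point forms and $g^{ab}$. By (c), a family of forms with properties 1--5 and with the denominators allowed above is therefore a valid cubic model, and Theorem \ref{lower} applies to it.

\subsection{The reduced Pfaffian}

The antisymmetric CHY matrix $\Psi$ has rows labeled by the vectors $p_i,\varepsilon_i$. For a vector $a$ at $z_i$ and a vector $b$ at $z_j$, $i\neq j$, the entry is $a\cdot b/z_{ij}$. The $(p_i,\varepsilon_i)$ entry is $\sum_{j\ne i}\varepsilon_i\cdot p_j/z_{ij}$. Let $\Pi(H)$ be the Pfaffian of the rows $(p_i,\varepsilon_i)_{i\in H}$, and let $\Pi(a,b;H)$ have the rows $a,b$ added in front. On the scattering equations,
\begin{align}
\mathrm{Pf}'\Psi=\frac{1}{z_{1n}}\,\Pi(\varepsilon_n,\varepsilon_1;\{2,\dots,n-1\})
\end{align}
is permutation invariant and has the same $\mathrm{PSL}(2,\mathbb C)$ weight as $C$. The CHY integral of $C(\sigma,z)\,\mathrm{Pf}'\Psi$ is $A_n(\sigma)$, up to normalization \cite{CHY}.

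We need the expansions of \cite{LY,TF,DT} in the following form. Send $z_n\to\infty$ and multiply the row $\varepsilon_n$ by $z_n$, which amounts to setting $z_{nj}=1$ in that row. Write $F_iv=\varepsilon_i(p_i\cdot v)-p_i(\varepsilon_i\cdot v)$. For $h,j,n\notin H$ and $b$ at $z_j$, $j\ne h,n$, we have
\begin{align}
\Pi(\varepsilon_h,b;H)&=\sum_{(i_1,\dots,i_k)}\frac{b\cdot F_{i_k}\cdots F_{i_1}\varepsilon_h}{z_{hi_1}z_{i_1i_2}\cdots z_{i_kj}}\;\Pi(H\setminus\{i_1,\dots,i_k\}),\label{chain}\\
\sum_{j\notin H\cup\{h,n\}}\Pi(\varepsilon_h,p_j;H)&=\begin{cases}\Pi(H\cup\{h\}),&h\ne n,\\0,&h=n.\end{cases}\label{null}
\end{align}
The first sum runs over sequences of distinct elements of $H$, including the empty one. Eq.~\eqref{chain} is the iterated Laplace expansion along the first row.

For \eqref{null}, note that the sum of the rows $p_1,\dots,p_{n-1}$ vanishes. In the columns $p_i$ this is the scattering equation, in the columns $\varepsilon_i$ with $i<n$ it is the definition of the diagonal entry, and in the column $\varepsilon_n$ it is $\varepsilon_n\cdot p_n=0$. Insert this sum as the second row of $\Pi(\varepsilon_h,\,\cdot\,;H)$. The terms $j\in H$ have a repeated row, and for $h\neq n$ the term $j=h$ is $-\Pi(H\cup\{h\})$.

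\section{Scattering forms}

\subsection{The states}

Fix $L$ and consider polynomial paths $x^\mu(\tau)=\sum_{k=1}^Lx_k^\mu\tau^k$ in $\mathbb C^D$. Give $x_k^\mu$ weight $k$. Let $\mathcal R$ be the space of polynomials in the $x_k^\mu$ of weight at most $L$. Let $\mathfrak v$ be the Lie algebra of vector fields $\sum_k f_k^\mu\,\partial/\partial x_k^\mu$ with $f_k^\mu$ of weight less than $k$. It acts on $\mathcal R$, and we set
\begin{align}
\mathfrak h=\mathfrak v\ltimes\mathcal R,\qquad V=\mathfrak h\ltimes\mathfrak h^* .
\end{align}
The second factors are abelian, $[X,f]=X(f)$, and $\mathfrak h$ acts on $\mathfrak h^*$ by the coadjoint action. The natural symmetric pairing $\langle\,,\rangle$ on $V$ is invariant and non-degenerate. We take $\langle[v_1,v_2],v_3\rangle$ as the vertex and the inverse pairing as $g^{ab}$, so that
\begin{align}
N_{\text{comb}}(\kappa)=\big\langle[\dots[v_{\kappa_1},v_{\kappa_2}],\dots,v_{\kappa_{n-1}}],v_{\kappa_n}\big\rangle .\label{comb}
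\end{align}

To a gluon we assign $X\in\mathfrak v$, $W_m\in\mathcal R$ and $\psi\in\mathfrak h^*$, defined by
\begin{align}
X\big(\dot x(\tau)\big)&=e^{p\cdot x(\tau)}\big(\varepsilon+\tau F\dot x(\tau)\big)\quad\bmod\tau^L,\label{X}\\
\sum_mW_m\tau^m&=\int_0^\tau \mathrm d\tau'\,\varepsilon\cdot\dot x(\tau')\,e^{p\cdot x(\tau')},\\
\psi(f)&=\varepsilon\cdot\frac{\partial f}{\partial x_1}\Big|_{x=0},\qquad\psi(\mathfrak v)=0 .
\end{align}
Thus $X$ lowers the weight by one, $W_m$ has weight $m$, and $\psi(f)=(Xf)(0)$. The wave function is
\begin{align}
u(\varepsilon,p)=X+\sum_{m=1}^L\frac{W_m}{m+1}+\psi .\label{u}
\end{align}
In this basis all momentum dependence sits in $u$. Replacing the $D$ basis vectors $\psi$ by the corresponding $u$ is a triangular change of basis with polynomial inverse. After it the gluon has its usual wave function $\varepsilon^\mu$, and the Feynman rules are still polynomial.

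To count the states, note that for $s>0$
\begin{align}
\log\dim\mathcal R\le Ls-D\sum_{k\ge1}\log(1-e^{-ks})=Ls+D\sum_{j\ge1}\frac{1}{j(e^{js}-1)}\le Ls+\frac{D\pi^2}{6s}.
\end{align}
The minimum over $s$ is $\pi\sqrt{2DL/3}$. Since $\dim V\le2(1+DL)\dim\mathcal R$, the choice $L=n-1$ gives the bound of Theorem \ref{upper}.

\subsection{Properties}

We now verify the five properties for $n\le L+1$.
\begin{itemize}
\item Since $V$ is a Lie algebra with an invariant pairing, the Jacobi identities hold for all states and momenta. Permutation invariance of $E$ follows from fact (b), and properties 1, 3, 4 from fact (a).
\item For property 5 it is then enough to treat the divisor where $z_1,\dots,z_{i_0}$ collide, with $(i,j)=(1,n)$. By (a), only those $\kappa$ contribute in which these labels come first. Let $J$ be the nested bracket of the first $i_0$ states in \eqref{comb}. Inserting $J=\sum\langle J,e_a\rangle g^{ab}e_b$ gives \eqref{fac}.
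\item Property 2 follows once we show that $E=\mathrm{Pf}'\Psi$ for on-shell gluons on the scattering equations. The rest of this section proves this.
\end{itemize}

Expand each wave function as in \eqref{u}. A non-zero term has exactly one leg $j$ in the state $\psi$ and exactly one leg $i$ in $\mathcal R$, and by weight only $W_{n-1}$ contributes. Thus $E=\sum_{i\ne j}E^{ij}$. Each $E^{ij}$ is itself a polarization factor, so we may compute it in the comb basis with ends $i,j$. By symmetry it suffices to prove $E^{1n}=\mathrm{Pf}'\Psi/(n(n-1))$. For $z_n\to\infty$ this statement reads
\begin{align}
\sum_{\kappa\in S_{n-2}^{(1,n)}}\frac{(X_nX_{\kappa_{n-1}}\cdots X_{\kappa_2}W_{n-1})(0)}{z_{\kappa_21}z_{\kappa_3\kappa_2}\cdots z_{\kappa_{n-1}\kappa_{n-2}}}=\frac{\Pi(\varepsilon_n,\varepsilon_1;\{2,\dots,n-1\})}{n-1},\label{goal}
\end{align}
where $W_{n-1}$ carries the data of leg 1.

\paragraph{Trees.} By the Leibniz rule each $X_i$ differentiates either $W_{n-1}$ or the coefficients of a vector field that acted earlier. Call the differentiated leg the parent $\pi(i)$ of $i$. We obtain trees $T$ on $\{1,\dots,n\}$ with root 1, in which $n$ is a leaf. The value of a tree does not depend on $\kappa$. By partial fractions, the denominators of all $\kappa$ in which parents precede their children add up to $\prod_{1<i<n}1/z_{i\pi(i)}$ \cite{GHZ}.

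\paragraph{The value of a tree.} Let $T_i$ be the subtree with root $i\neq1$. It evaluates to a tangent vector at $x=0$, that is, to a path $y_i(\tau)$. With $c$ and $c_*$ running over the children of $i$, Eq.~\eqref{X} gives
\begin{align}
\dot y_i=\varepsilon_i\prod_cp_i\cdot y_c+\tau\sum_{c_*}F_i\dot y_{c_*}\prod_{c\ne c_*}p_i\cdot y_c,\qquad y_i(0)=0.\label{rec}
\end{align}
Given a total order on $\{2,\dots,n\}$, define vectors
\begin{align}
v_i=\begin{cases}\varepsilon_i\prod_cp_i\cdot v_c,&\text{if $i$ is the largest element of $T_i$},\\[2pt]
F_iv_{c_*}\prod_{c\ne c_*}p_i\cdot v_c,&\text{if the largest element of $T_i$ lies in $T_{c_*}$}.\end{cases}
\end{align}
Then $y_i(\tau)$ is the integral of $v_i$ over the cube $[0,\tau]^{T_i}$, with the vertices ordered by the size of their coordinates. Indeed, the $\tau$-derivative of this integral is a sum over the vertex whose coordinate equals $\tau$, which reproduces \eqref{rec}. The same argument at the root shows that the value of $T$ is the average of
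\begin{align}
\Phi(T)=\varepsilon_1\cdot v_{c_*}\prod_{c\ne c_*}p_1\cdot v_c
\end{align}
over the $(n-1)!$ orders, where $T_{c_*}$ contains the largest element. Such averages over reference orders were studied in \cite{ET}.

\paragraph{The sum over trees.} Fix the order. Every tree is built in a unique way by repeatedly taking the largest vertex $h$ not yet placed, together with the chain $h,i_1,\dots,i_k$ that leads from it to a placed vertex $j$. We start with only the root placed. The first chain contributes $\varepsilon_1\cdot F_{i_k}\cdots F_{i_1}\varepsilon_h$ to $\Phi(T)$, and each later chain contributes $p_j\cdot F_{i_k}\cdots F_{i_1}\varepsilon_h$. The leaf $n$ can occur only as $h$.

Let $Z(H)$ be the sum over all ways of attaching the remaining set $H$, including the factors $1/z_{i\pi(i)}$. If $n\notin H$, then \eqref{chain}, \eqref{null} and induction give $Z(H)=\Pi(H)$. If $n\in H$, then $Z(H)=0$. This is the second case of \eqref{null} when $n$ is the largest element of $H$. Otherwise $n$ is still unplaced after the next chain, and induction applies.

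Hence the sum over trees vanishes unless the first chain starts at $n$. In that case it equals $\Pi(\varepsilon_n,\varepsilon_1;\{2,\dots,n-1\})$ by \eqref{chain}. The element $n$ is largest in a fraction $1/(n-1)$ of the orders. This proves \eqref{goal} and Theorem \ref{upper}.\qed

\section{A lower bound on the number of states}

We let gluons act as operators on one internal line. With finitely many states, these operators behave like vector fields on spacetime when the momentum of the line is large. Forward scattering then prescribes a commutator that vector fields cannot have. The argument is in the spirit of the Coleman-Mandula theorem \cite{CM} and was suggested by the structure theory of finite Lie pseudoalgebras \cite{BDK}, but it uses neither.

Suppose that a model with $\nu$ states is valid through $4\nu+4$ points. Restrict momenta and polarizations to a non-degenerate four-dimensional subspace containing a null vector with $\delta\ne0$. We may thus take $D=4$. \emph{Gluon data} are complex pairs $(\varepsilon,p)$ with $p^2=\varepsilon\cdot p=0$ and $\delta(p)\ne0$. \emph{Generic} means in a dense Zariski-open set.

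\subsection{Operators on a line}

Since the Jacobi identities are assumed only on shell, we create a line of arbitrary momentum $P$ from two gluons $a,b$ and close it with two gluons $c,d$. Fix generic spinors $\alpha,\beta,o$ of both chiralities and set
\begin{align}
\begin{aligned}
p_a&=|\alpha\rangle[a|,&p_b&=|\beta\rangle[b|,&\varepsilon_a&=|\alpha\rangle[o|,&\varepsilon_b&=|\beta\rangle[o|,&p_a+p_b&=P,\\
p_c&=|c\rangle[\alpha|,&p_d&=|d\rangle[\beta|,&\varepsilon_c&=|o\rangle[\alpha|,&\varepsilon_d&=|o\rangle[\beta|,&p_c+p_d&=-P.
\end{aligned}\label{ends}
\end{align}
This determines the four null momenta as linear functions of $P$.

Let $K=\mathbb C(P)$ be the field of rational functions. Write $[v,v']$ for the vertex contracted with $v,v'$ and with $g$. Put $\phi_0(P)=[u_a,u_b]\in V\otimes K$, and let $\theta(P)$ be the covector obtained by contracting the vertex with $u_c,u_d$. A state $v$ of momentum $k$, with $\delta(k)\neq0$, acts on $V\otimes K$ by
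\begin{align}
\big(R(v,k)\phi\big)(P)=[\phi(P-k),v].
\end{align}
We say that an operator $B$ has \emph{momentum} $k$ if $B(f\phi)=f(P-k)B\phi$ for $f\in K$. The gluon operators are $R_i=R(u(\varepsilon_i,p_i),p_i)$. For a word $\mathcal W=R_l\cdots R_1$, the function $\theta\cdot\mathcal W\phi_0$ is the numerator of the comb $(a,b,1,\dots,l,c,d)$.

Let $U$ be the $K$-span of all $\mathcal W\phi_0$. Let $U_0\subset U$ consist of the $\phi$ with $\theta\cdot\mathcal W\phi=0$ for all words, including the empty one. The gluon operators act on
\begin{align}
M=U/U_0,\qquad m=\dim_KM\le\nu .
\end{align}
Words of length at most $\nu-1$ suffice in both definitions, because the subspaces defined by words of bounded length stabilize at the first step at which they do not change.

Choose a basis $\phi_1,\dots,\phi_m$ of $M$ among the $\mathcal W\phi_0$ with such short words. The dual basis $\ell_i$ consists of $K$-combinations of the functionals $\phi\mapsto(\theta\cdot\mathcal W\phi)(P+k_{\mathcal W})$, again with short words, where $k_{\mathcal W}$ is the momentum of $\mathcal W$. These functionals are defined on all of $V\otimes K$. Let $\bar R(v,k)$ be the operator of momentum $k$ on $M$ with matrix $\ell_i(R(v,k)\phi_j)$.

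\begin{lemma}\label{closure}
A nested commutator $B=[R_j,[\dots,[R_2,R_1]]]$ of any length $j\ge2$, with generic data and total momentum $k$, acts on $M$ as $\bar R(v,k)$ for some $v\in V$.
\end{lemma}

\begin{proof}
For $j\le\nu+2$ take $v=[\dots[u_1,u_2],\dots,u_j]$. The Jacobi identities give
\begin{align}
\theta\cdot\mathcal W'R(v,k)\mathcal W\phi_0=\theta\cdot\mathcal W'B\,\mathcal W\phi_0
\end{align}
for short words, since these graphs have at most $4+2(\nu-1)+(\nu+2)=3\nu+4$ legs. This is the claim.

Let $\mathcal L_j(k)$ be the complex span of the nested commutators on $M$ of length at most $j$ and momentum $k$. Its dimension is constant for generic $k$. For generic $k$ it is also spanned by commutators with generic data, as these are dense among the data of total momentum $k$. Therefore
\begin{align}
0=\mathcal L_1(k)\subset\mathcal L_2(k)\subset\dots\subset\mathcal L_{\nu+2}(k)\subset\bar R(V,k).
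\end{align}
The last space has dimension at most $\nu$, so $\mathcal L_{j+1}(k)=\mathcal L_j(k)$ for some $j\le\nu+1$ and generic $k$. A generic commutator of length $j+2$ is $[R_i,B]$ with $B\in\mathcal L_{j+1}(k-p_i)=\mathcal L_j(k-p_i)$, so it lies in $\mathcal L_{j+1}(k)$. By induction the sequence is constant from $j$ on.
\end{proof}

\subsection{Large momentum}

Let $\mathfrak l$ be the Lie algebra generated by the gluon operators on $M$. It is spanned by the nested commutators. We only consider elements of definite momentum.

Put $t=1/P^0$, and let $\mathbb F$ be the algebraic closure of the field generated over $\mathbb C$ by the ratios $P^\mu/P^0$. Expansion at large $P$ embeds $K$ in $\hat K=\mathbb F((t))$. The derivatives $\partial_\mu=\partial/\partial P^\mu$ extend to $\hat K$ and to $\mathbb F((t^{1/e}))$, and they raise the order in $t$ by one. The shift $P\to P-k$ extends as $\exp(-k\cdot\partial)$. In any fixed basis of $M\otimes\hat K$ the following holds.
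\begin{enumerate}
\item[($*$)] The matrices of the $B\in\mathfrak l$ have uniformly bounded pole order in $t$. For each $j$, the coefficients of $t^j$ in their entries lie in a fixed finite-dimensional complex subspace of $\mathbb F$.
\end{enumerate}
Indeed, the entries of $\bar R(v,k)$ are linear combinations of products $f_1(P)f_2(P-k)$, with $f_1,f_2$ in a fixed finite subset of $\hat K$. Taylor expansion gives ($*$) for these operators, hence for the gluon operators and, by Lemma \ref{closure}, for generic nested commutators. The coefficients of a nested commutator are regular functions of the gluon data, so ($*$) extends to all data by continuity.

\begin{lemma}\label{symbol}
There are maps $\xi_1,\dots,\xi_m$ from $\mathfrak l$ to $\mathbb C^4$, linear at fixed momentum, with the following two properties. For $B,B'$ of momenta $k,k'$,
\begin{align}
\xi_i([B,B'])=\big(k'\cdot\xi_i(B)\big)\,\xi_i(B')-\big(k\cdot\xi_i(B')\big)\,\xi_i(B).\label{vect}
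\end{align}
For $B$ of momentum zero and generic $P$,
\begin{align}
\lim_{\rho\to\infty}\det\big(x-\rho^{-1}B(\rho P)\big)=\prod_{i=1}^m\big(x-\xi_i(B)\cdot P\big).\label{charpol}
\end{align}
\end{lemma}

Eq.~\eqref{vect} is the bracket of the vector fields $e^{k\cdot x}\xi\cdot\partial_x$. The proof combines the shearing transformations familiar from irregular singular points with a trace argument like that of \cite{Gabber}.

\begin{proof}
\emph{Step 1: choice of basis.} Given a basis $e_i$ over $\hat K$, let $d_{ij}\in\mathbb Z\cup\{-\infty\}$ be the largest pole order of the $(i,j)$ entry over all $B$. Let $r$ be the maximum of 1 and of the mean values of $d$ along the cycles $i_1\to\dots\to i_l\to i_1$, $l\le m$. Since $r\ge1$ and $m!\,r\in\mathbb Z$, we can choose a basis that minimizes $r$.

Let $w_i$ be the largest sum of $d-r$ along a path starting at $i$, the empty path included. It is finite and rational, and $d_{ij}\le r+w_i-w_j$. In the basis $t^{-w_i}e_i$, every $B$ therefore has a matrix $b=t^{-r}A$ with entries of $A$ in $\mathcal O=\mathbb F[[t^{1/e}]]$, where $e=m!$.

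\emph{Step 2: eigenvalues.} The matrix of $[B,B']$ is
\begin{align}
[b,b']+b'\,(k'\cdot\partial)b-b\,(k\cdot\partial)b'+O(t^{2-2r}).\label{comm}
\end{align}
It is $O(t^{-r})$ and $r\ge1$, so the matrices $A$ commute modulo $t$. Together with the scalars they generate a finite-dimensional commutative $\mathbb F$-algebra acting on $(\mathcal O/t)^m$, which is a product of local algebras. After a change of basis over $\mathcal O$, all $A$ are thus block diagonal modulo $t$, and modulo $t^{1/e}$ each block is upper triangular with a single eigenvalue. The shift does not affect this, because it is the identity modulo $t$.

Fix a block, and let $\lambda(B)$ be $t^{-r}$ times this eigenvalue. Take the trace of \eqref{comm} over the block. In $[b,b']$ only products of two off-diagonal blocks survive, and these are $O(t^{2-2r})$. The terms of order $t^{1-2r}$ give, with $\lambda=\lambda(B)$ and $\lambda'=\lambda(B')$,
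\begin{align}
\lambda'\,(k'\cdot\partial)\lambda-\lambda\,(k\cdot\partial)\lambda'=\begin{cases}\lambda([B,B']),&r=1,\\0,&r>1.\end{cases}\label{poisson}
\end{align}

\emph{Step 3: $\lambda(B)$ is linear in $P$.} By ($*$), all values of $\lambda$ lie in a finite-dimensional complex space $\mathcal E$. Suppose they are not all zero. Then $\lambda(B')\ne0$ for the nested commutators $B'$ of some length with generic data. Rescale all gluon momenta in $B'$ by $\rho$, so that $k'$ becomes $\rho k'$. Then $\lambda(B')$ becomes a non-zero Laurent polynomial in $\rho$. Call its highest coefficient $f$.

If $r>1$, the highest power of $\rho$ in \eqref{poisson} gives $k'\cdot\partial\lambda(B)=0$. If $r=1$, apply \eqref{poisson} to the $j$-fold commutator of $B$ with $B'$. The highest power of $\rho$ gives
\begin{align}
\big(k'\cdot\partial\lambda(B)\big)^jf\in\mathcal E\qquad\text{for all }j .
\end{align}
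So $k'\cdot\partial\lambda(B)$ is algebraic over $\mathbb C$, hence constant. The available $k'$ span $\mathbb C^4$, so in both cases every $\partial_\mu\lambda(B)$ is constant, and it is zero if $r>1$. Euler's relation $P\cdot\partial\lambda=r\lambda$ now shows that $\lambda(B)=\xi(B)\cdot P$ if $r=1$, and $\lambda(B)=0$ if $r>1$.

\emph{Step 4: $r=1$.} Suppose $r>1$. By Step 3 the reductions $\bar A$ modulo $t^{1/e}$ are commuting nilpotent matrices. Return to the basis $t^{-w_i}e_i$, in which $\bar A_{ij}=0$ unless $r+w_i-w_j\in\mathbb Z$. The $\bar A$ are homogeneous for the grading by $w_i$ modulo $\mathbb Z$, so their iterated common kernels are graded subspaces. They can therefore be made strictly upper triangular by a change of basis that mixes only vectors of equal degree, followed by a reordering.

Such a change of basis comes from one over $\hat K$. In the new basis, with the $w_i$ reordered accordingly, we have $d_{ij}\le r+w_i-w_j$, with strict inequality for $i\ge j$. Every cycle contains a step with $i\ge j$, so every cycle mean is less than $r$. This contradicts the minimality of $r$.

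Hence $r=1$, and the diagonal entries define the $\xi_i$. Eq.~\eqref{poisson} becomes \eqref{vect}. An operator of momentum zero is $K$-linear, so its characteristic polynomial does not depend on the basis. The triangular form gives \eqref{charpol}.
\end{proof}

\subsection{Forward scattering}

So far we have not used the amplitudes. Fix a generic null vector $p$. For $\varepsilon,\varepsilon'\in p^\perp$ define
\begin{align}
h=\big[R(u(\varepsilon',-p),-p),\,R(u(\varepsilon,p),p)\big],\qquad\mu=(\varepsilon\cdot\varepsilon')(p\cdot P).
\end{align}
The operator $h$ has momentum zero. Let $J_{ab}$ and $J_{cd}$ be the ordinary Yang-Mills three-gluon vertex contracted with the two pairs of gluons in \eqref{ends}, for instance
\begin{align}
J_{ab}=(\varepsilon_a\cdot\varepsilon_b)(p_a-p_b)+2(\varepsilon_a\cdot p_b)\varepsilon_b-2(\varepsilon_b\cdot p_a)\varepsilon_a .
\end{align}
For null $P=|P\rangle[P|$ one finds $J_{ab}\propto[oP]\,|P\rangle[o|$ and $J_{cd}\propto\langle oP\rangle\,|o\rangle[P|$. Both are orthogonal to $P$, and $J_{ab}\cdot J_{cd}\propto\langle oP\rangle^2[oP]^2$ is generically non-zero.

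\begin{lemma}\label{forward}
There are non-zero constants $\gamma_l$ such that, for generic null $P$,
\begin{align}
\theta\cdot h^l\phi_0=\gamma_l\,\mu^l\,J_{ab}\cdot J_{cd},\qquad1\le l\le2\nu .
\end{align}
\end{lemma}

\begin{proof}
Consider the ordering $(a,b,1,\dots,2l,c,d)$, which has at most $4\nu+4$ legs. Put
\begin{align}
P_0=p_a+p_b,\qquad Q_j=P_{j-1}+p_{2j-1},\qquad P_j=Q_j+p_{2j},\qquad s_j=(p_{2j-1}+p_{2j})^2 .
\end{align}
The legs $c,d$ are given by \eqref{ends} with $P=P_l$. We parametrize the cut $P_0^2=\dots=P_l^2=0$ by null vectors $P_0$, $p_{2j-1}$, $q_j$, with $p_{2j}=-q_j\,Q_j^2/(2q_j\cdot Q_j)$. This family is irreducible. It contains the forward point $p_{2j-1}=q_j=p$, at which $p_{2j}=-p$ and all $P_j$ equal $P$.

We first check that no other denominator in \eqref{valid} vanishes at a generic point of the family. The planar channels are the diagonals of the polygon with vertices $0,p_a,P_0,Q_1,P_1,\dots,Q_l,P_l,-p_d$. Generically the $P_j$ are independent null vectors, $p_a$ depends only on $P_0$, and $p_d$ only on $P_l$. So the uncut diagonals that avoid the $Q_j$ are not null. Each $Q_j$ ranges over the quadric surface of points null separated from $P_{j-1}$ and $P_j$, and no third point is null separated from that whole surface. So the remaining diagonals are not null either. Finally, for $k\ne0$ we have $\delta(\Lambda k)\ne0$ for a generic Lorentz transformation $\Lambda$. Since the spinors in \eqref{ends} are generic, no factor $\delta$ vanishes identically on the family.

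Now move $P_0$ off the cone at fixed $p_1,\dots,p_{2l}$, multiply \eqref{valid} by $\prod_jP_j^2$, and return to the cut. On the left, each pair $(2j-1,2j)$ is attached to the line either as two gluons or as one bracket. The Jacobi identity turns the bracket into a commutator. On the right we use the color-ordered Feynman rules in Feynman gauge. After multiplication by $\prod_js_j$ we obtain, up to a non-zero constant,
\begin{align}
\theta\cdot\mathcal T_l\cdots\mathcal T_1\phi_0\;\propto\;J_{cd}\cdot(s_l\mathcal A_l)\cdots(s_1\mathcal A_1)J_{ab},\qquad
\mathcal T_j=[R_{2j},R_{2j-1}]+\frac{s_j}{Q_j^2}R_{2j}R_{2j-1}.
\end{align}
Here $\mathcal A_j$ is the amputated four-gluon function, viewed as a matrix in the Lorentz indices of the legs $P_{j-1}$ and $P_j$.

Both sides are regular at the forward point, where $s_j=0$ and $Q_j^2=2p\cdot P\neq0$. The identity therefore holds there. With $\varepsilon_{2j-1}=\varepsilon$ and $\varepsilon_{2j}=\varepsilon'$, each $\mathcal T_j$ becomes $h$. In $s_j\mathcal A_j$ only the gluon exchange in the $s_j$ channel survives. Up to a constant it maps a vector $J\perp P$ to
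\begin{align}
(\varepsilon\cdot\varepsilon')\big(2(p\cdot P)J-(p\cdot J)P\big).
\end{align}
On $P^\perp/\mathbb CP$ this is multiplication by $2\mu$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Let $\sum_j\chi_jx^{m-j}$ be the characteristic polynomial of $h$ on $M$. It is a monic divisor of the characteristic polynomial of $h$ on $V\otimes K$. By Gauss's lemma, the $\chi_j$ are polynomials in $P$ divided by powers of $\delta(P)\delta(P+p)\delta(P-p)$. They can thus be evaluated at generic null $P$, and the limit \eqref{charpol} holds there as well.

The Cayley-Hamilton theorem gives $\sum_j\chi_j\,\theta\cdot h^{l+m-j}\phi_0=0$. Insert Lemma \ref{forward}, replace $P$ by $\rho P$, and let $\rho\to\infty$. The result is that the linear functional $x^l\mapsto\gamma_l$ annihilates the polynomials
\begin{align}
x^l\mathcal Q(x),\quad1\le l\le\nu,\qquad\text{where}\quad\mathcal Q(x)=\prod_{i=1}^m(x-r_i),\quad r_i=\frac{\xi_i(h)\cdot P}{(\varepsilon\cdot\varepsilon')(p\cdot P)} .
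\end{align}
The $r_i$ are rational functions on the irreducible variety of triples $(\varepsilon,\varepsilon',P)$ with $P^2=0$.

One of the $r_i$ must be a non-zero constant. Otherwise, two generic triples would give polynomials $\mathcal Q_1,\mathcal Q_2$ whose greatest common divisor is a power $x^j$, $0\le j\le m$. We could then write $x^j=f_1\mathcal Q_1+f_2\mathcal Q_2$ with $\deg f_1,\deg f_2<\nu$. Multiplying by $x$ would give $\gamma_{j+1}=0$, which is false.

Null vectors span $\mathbb C^4$, so for this $i$ we have $\xi_i(h)=r_i(\varepsilon\cdot\varepsilon')p$. Let $\xi(\varepsilon)$ and $\xi'(\varepsilon')$ be the values of $\xi_i$ on the two gluon operators in $h$. They are linear in $\varepsilon$ and $\varepsilon'$, respectively. By \eqref{vect},
\begin{align}
(p\cdot\xi')\,\xi+(p\cdot\xi)\,\xi'=r_i\,(\varepsilon\cdot\varepsilon')\,p\qquad\text{for all }\varepsilon,\varepsilon'\in p^\perp .\label{final}
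\end{align}
Contracting with $p$ gives $(p\cdot\xi)(p\cdot\xi')=0$. One of the two factors therefore vanishes identically, and only one term remains on the left of \eqref{final}. Now contract with a vector $q$ such that $q\cdot p=1$. The left-hand side becomes a bilinear form in $\varepsilon,\varepsilon'$ of rank at most one. The right-hand side has rank two, the number of gluon helicities. This contradiction shows that no model with $\nu$ states is valid through $4\nu+4$ points.\qed

\medskip
The proof never uses that the legs $a,b,c,d$ have the same wave function as the other gluons. The bound therefore also holds for rules that single out up to four legs, such as the root of a Berends-Giele current.

\section{Summary and Outlook}

Let $\nu_D(n)$ be the smallest number of states on which Yang-Mills scattering forms factorize through $n$ points. For $D\ge4$ we have shown that
\begin{align}
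\frac{n-3}{4}\;\le\;\nu_D(n)\;\le\;2Dn\,\exp\Big(\pi\sqrt{2Dn/3}\Big).
\end{align}
The tower of auxiliary states is thus necessarily infinite, and it can be chosen to grow more slowly than any exponential.

The lower bound concerns cubic Feynman rules with the denominators specified in the introduction. It does not cover vertices with extra poles in $p^2$, or with denominators that mix the momenta of two lines. Nor does it restrict algebras in which the Jacobi identity holds only up to homotopy. Both theorems are statements at tree level.

The true growth of $\nu_D(n)$ remains open. A realization of the kinematic algebra by vector fields on a space of fixed finite dimension would be a natural route to a polynomial upper bound.

\end{document}
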